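\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\I}{\mathrm I}
\newcommand{\Ib}{\mathrm I_{\mathrm B}}
\newcommand{\PGL}{\mathrm{PGL}_2(\Z)}
\newcommand{\PSL}{\mathrm{PSL}_2(\Z)}

\title[Real trigonal curves of type I in arbitrary genus]
{Real trigonal curves of type I\\ over a base of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degtyarev, Itenberg, and Zvonilov showed that a maximally inflected real trigonal curve of type~I over the rational base is determined by its real part up to fiberwise equivariant deformation. We extend this classification to bases of any genus and to curves with imaginary singular fibers: the curves with incompressible monodromy and the least possible number of jumps are classified by their monodromy. Neither hypothesis can be dropped. For arbitrary maximally inflected curves of type~I with $6d$ singular fibers over a base of genus~$g$, the largest number of classes with a given real part has exact order~$d^{2g}$. The number of such classes with a given monodromy is bounded only for $g\le1$, and the equivalence problem is PSPACE-complete.
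\end{abstract}

\maketitle

\section{Introduction}

Following an idea of S.~Orevkov~\cite{Or}, A.~Degtyarev, I.~Itenberg, and V.~Kharlamov~\cite{DIK} reduced the deformation classification of real trigonal curves to that of certain graphs, called dessins, modulo a list of moves. Passing from this reduction to invariants is a separate problem. It is solved in~\cite{DIK} for $M$- and $(M-1)$-curves. Degtyarev, Itenberg, and V.~Zvonilov~\cite{DIZ} solved it for maximally inflected curves of type~$\I$ over the rational base: such a curve is determined by its real part. In positive genus, they replace dessins with smaller graphs (skeletons), still taken modulo moves, and show by an example that the real part no longer suffices. Later, Zvonilov~\cite{Zv} extended skeletons to curves of type~II over the rational base. The present paper deals with bases of arbitrary genus.

We keep the setting of~\cite{DIZ}. Let $\pi\colon\Sigma\to B$ be a real geometrically ruled surface over a curve of genus~$g$ with $B_\R\ne\varnothing$, and let $E$ be its exceptional section, $E^2=-d<0$. By a \emph{curve} we mean a nonsingular real curve $C\subset\Sigma\smallsetminus E$ of degree three over~$B$ whose singular fibers are $6d$ simple vertical tangents. We always assume $C$ non-hyperbolic, \emph{i.e.}, having some imaginary points over~$B_\R$. A curve is \emph{maximally inflected} if all its singular fibers are real. Two curves are \emph{equivalent} if they are connected by real isomorphisms and equivariant deformations in which the singular fibers remain simple; the complex structure of~$B$ may vary.

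A curve is of \emph{type~$\Ib$} if $[C_\R]=\pi^*[B_\R]$ in $H_1(C;\Z_2)$. The curves of type~$\I$ are those of type~$\Ib$ over a base of type~$\I$, and a real Jacobian elliptic surface is of type~$\I$ if and only if its ramification curve is of type~$\Ib$, see \cite[\S\S2.4, 2.5]{DIZ}.

\subsection{Principal results}
Let $S\subset B$ be the set of singular fibers. Denote by $D$ and $D^\circ$ the quotients of $B$ and $B\smallsetminus S$ by the real structure. The \emph{monodromy} of~$C$ is its usual $\PSL$-valued monodromy extended by the action of the real structure, see Subsection~\ref{s.mon}, where abstract monodromies are also defined. It is an invariant of the equivariant fiberwise topological type of $(\Sigma,E,C)$, and it includes a homomorphism $\rho\colon\pi_1(D^\circ)\to\PGL$. We call $C$ \emph{incompressible} if $\operatorname{Ker}\rho$ contains no noncontractible simple closed curve.

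A \emph{jump} is an arc of $B_\R\smallsetminus S$ over which $C_\R$ has a single branch, the points of tangency at the two ends lying on opposite sides of this branch. A curve of type~$\Ib$ with $n$ pairs of imaginary singular fibers has at least $d-n$ jumps (Lemma~\ref{l.jumps}); we call it \emph{lean} if it has exactly $d-n$. All maximally inflected curves of type~$\Ib$ are lean (Lemma~\ref{l.normal}).

\begin{theorem}\label{th.main}
Two lean incompressible curves of type~$\Ib$ are equivalent if and only if their monodromies are isomorphic. Every lean incompressible abstract monodromy of type~$\Ib$ is that of a curve.
\end{theorem}

\begin{corollary}\label{c.rational}
Over the rational base, the equivalence classes of lean curves of type~$\I$ are in bijection with the isomorphism classes of lean abstract monodromies of type~$\Ib$.
\end{corollary}

If $g=n=0$, the monodromy is determined by the real part, and one recovers the classification of~\cite{DIZ}. The next two theorems generalize that classification with no assumption on the monodromy. Real parts are compared up to fiberwise homeomorphism of the triples $(\Sigma_\R,E_\R,C_\R)$.

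\begin{theorem}\label{th.count}
Consider maximally inflected curves of type~$\Ib$ with at most $6d$ singular fibers over bases of genus~$g$. Let $N_g(d)$ be the largest number of their equivalence classes sharing the same real part. There are constants $c_g,c'_g>0$ such that
\[
c_g\,d^{2g}\le N_g(d)\le c'_g\,d^{2g}
\]
for all large~$d$. The lower bound holds already for curves of type~$\I$.
\end{theorem}

\begin{theorem}\label{th.genus}
Over bases of genus~$g$, the number of equivalence classes of maximally inflected curves of type~$\Ib$ sharing the same monodromy has supremum $1$ if $g=0$, $2$ if $g=1$, and $\infty$ if $g\ge2$. The same holds for type~$\I$. If $g=1$, two classes can occur only if $C_\R$ is one-sheeted over a whole component of~$B_\R$.
\end{theorem}

Thus, incompressibility cannot be dropped in Theorem~\ref{th.main}. Nor can leanness, even for $g=0$, see Appendix~\ref{app}. We do not give complete invariants for the curves that are not lean, or for the compressible ones with $g\ge2$. The last theorem shows that, unless $\mathrm P=\mathrm{PSPACE}$, no system of invariants computable and comparable in polynomial time is complete for all genera at once.

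\begin{theorem}\label{th.pspace}
The equivalence problem for maximally inflected curves of type~$\I$, given by their dessins in triangulated surfaces, is PSPACE-complete. It remains so for incompressible curves.
\end{theorem}

The proofs combine dessins with the surgery of arc systems defined by maps of a surface to a graph. This technique is familiar from the theory of equations in free groups, see Culler~\cite{Cu}. For incompressible maps of orientable surfaces, the connectivity of the resulting complex is due to Magee and Puder \cite[\S5.2]{MP}. Here the surgeries have to be realized by algebraic deformations, the target group has torsion, and the surface may be nonorientable. We also use the induction on chords from \cite[\S6.2]{DIZ}.

\subsection{Contents of the paper}
Section~\ref{S.mon} describes curves of type~$\Ib$ in terms of the modular tessellation. In Section~\ref{S.normal}, we put their dessins in a normal form and prove the straightening lemmas on which the rest depends. Theorem~\ref{th.main} is proved in Section~\ref{S.incomp}, Theorems~\ref{th.count} and~\ref{th.genus} in Section~\ref{S.comp}, and Theorem~\ref{th.pspace} in Section~\ref{S.pspace}. Appendix~\ref{app} concerns curves that are not lean.

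\section{Monodromy and dessins}\label{S.mon}

In this section, we define the monodromy, recall dessins, and count the jumps.

\subsection{The modular tessellation}\label{s.tiles}
Let $\PGL$ act on the upper half-plane~$\HH$, the matrices of determinant~$-1$ acting antiholomorphically. The fixed lines of the reflections, or \emph{mirrors}, cut $\HH$ into \emph{tiles}, which are permuted simply transitively. Normalize the function~$j$ to have critical values $0$ and~$1$. The sides of a tile over $[-\infty,0]$, $[0,1]$, $[1,\infty]$ are called \emph{solid}, \emph{bold}, and \emph{dotted}, respectively. A mirror joins two cusps and is either a \emph{Farey edge} (two dotted sides) or a \emph{median} (solid, bold, bold, solid). The Farey edges cut $\HH$ into \emph{ideal triangles}; let $T$ be the dual tree.

Let $\Lambda\subset\PGL$ consist of the matrices with even lower left entry. It is generated by the reflections in the sides of the left half of the ideal triangle $(0,1,\infty)$. This half consists of three tiles. Assign \emph{type}~1 to the tile with vertex~$\infty$, type~2 to the tile with side $[0,i]$, and type~3 to the third one, and extend the types by~$\Lambda$. The following facts are read off this fundamental domain.
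\begin{itemize}
\item[--] Tiles adjacent along a solid side have types $(1,1)$ or $(2,3)$; along a bold side, $(1,2)$ or $(3,3)$; along a dotted side, equal types. The tiles of types 2 and~3 in an ideal triangle form a chain $2,3,3,2$.
\item[--] A Farey edge is either of \emph{type}~3 (both halves border tiles of type~3) or of \emph{type}~2; we direct the latter from its half of type~1 to its half of type~2. An ideal triangle has one side of type~3, labelled~$u$, and two sides of type~2, labelled $+$ and~$-$, the triangle lying to the left of the side~$+$.
\item[--] The group $\Lambda^+=\Lambda\cap\PSL$ acts simply transitively on the ideal triangles. It is the free product $\Z*\Z_2$ generated by $\tau\mapsto\tau+1$ and the half-turn about the midpoint of the Farey edge $(0,1)$.
\end{itemize}

\subsection{Monodromy}\label{s.mon}
Let $B$ be a closed connected oriented surface, $c$ an orientation reversing involution with fixed points, and $S\ne\varnothing$ a finite invariant set. Let $\Pi$ be the group of all lifts of $\mathrm{id}$ and~$c$ to the universal covering of $B\smallsetminus S$. An \emph{abstract monodromy} is a homomorphism $m\colon\Pi\to\PGL$ which has determinant~$-1$ exactly on the lifts of~$c$ and takes the positive loop about each point of~$S$ to a $\PSL$-conjugate of $\tau\mapsto\tau+1$. Isomorphisms are given by equivariant homeomorphisms of the pairs $(B,S)$ and conjugation.

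The $j$-invariant of a curve lifts to a holomorphic \emph{period map} from this universal covering to~$\HH$. The \emph{monodromy} of the curve is the homomorphism~$m$ for which the period map is equivariant. It does not change under deformations.

The closure of a component of the preimage of $B\smallsetminus(B_\R\cup S)$ is a universal covering $\tilde D$ of~$D^\circ$. The group $\Pi$ is generated by $\pi_1(D^\circ)$ and the reflections in the components of~$\partial\tilde D$. Hence, $m$ amounts to its restriction~$\rho$ to $\pi_1(D^\circ)$ and an equivariant assignment of a mirror to each component of~$\partial\tilde D$. At a lifted real point $s\in S$, the product of the two adjacent reflections is a primitive parabolic element. Therefore, their mirrors are a Farey edge and a median bounding one tile at their common cusp; we call it the \emph{tile of}~$s$.

The components of $\partial D^\circ$ are arcs and circles. An arc whose mirror is a Farey edge is an \emph{oval} if the cusps at its two ends coincide, and a \emph{zigzag} otherwise. An arc whose mirror is a median is \emph{plain} if the two cusps coincide, and a \emph{jump} otherwise. For curves, this agrees with the usual terminology. By comparing orientations, one sees that the tiles of the two ends lie on opposite sides of the mirror if the cusps coincide, and on the same side otherwise. In particular, the sequence of the kinds of the arcs determines their successive mirrors.

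\subsection{Dessins}
The \emph{dessin} $\Gamma\subset D$ of a generic curve is the image of $j^{-1}(\mathbb P^1_\R)$. It contains~$\partial D$; its points in $\partial D$ are called \emph{real}, the others \emph{inner}. The edges are solid, bold, or dotted, and are directed by increasing~$j$. The \emph{essential} vertices $\bullet$, $\circ$, $\times$ lie over $0$, $1$, $\infty$; their valencies are $6,4,2$ if inner and $4,3,2$ if real. The other vertices are \emph{monochrome}: they are real and have three edges of one color. The \emph{regions} are the components of $D$ cut along~$\Gamma$, and a \emph{triangle} is a region with three essential corners.

An abstract dessin is a graph with this local structure such that the regions can be oriented compatibly with the edges, no directed cycle has only monochrome vertices, and all triangles are disks. The following \emph{moves} are allowed whenever the result is a dessin, see \cite[\S3.2]{DIZ}:
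\begin{itemize}
\item[--] a \emph{flip} (monochrome modification), \emph{i.e.}, the surgery of inner edges of one color along an arc in a region;
\item[--] creating or destroying a \emph{bridge}, \emph{i.e.}, a real edge with monochrome ends;
\item[--] a $\circ$-in or $\bullet$-in, which replaces two real $\circ$- or $\bullet$-vertices adjacent to the same monochrome vertex with one inner vertex, and the inverse $\circ$-out or $\bullet$-out.
\end{itemize}

\begin{proposition}[\cite{DIK}; see also {\cite[\S3.2]{DIZ}}]\label{p.DIK}
Every dessin is that of a generic real trigonal curve. Equivalence classes of curves correspond bijectively to classes of their dessins modulo homeomorphisms and moves.
\end{proposition}

Each region of the lift of~$\Gamma$ to~$\tilde D$ lies over a tile, and crossing an edge corresponds to crossing the side of the same color. This rule recovers $m$ from~$\Gamma$. Note also that each boundary cycle of a region has the same positive number of $\bullet$-, $\circ$-, and $\times$-corners.

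\subsection{Monodromies of type $\Ib$}\label{s.Ib}
We say that $m$ is of \emph{type~$\Ib$} if, after a conjugation, $\rho$ takes values in~$\Lambda$ and no median assigned to $\partial\tilde D$ has its reflection in~$\Lambda$. We always fix such a conjugation. The regions of a dessin then inherit the types of the tiles, and the condition says that there are no real solid edges of type~1 or real bold edges of type~3. This is the criterion of \cite[\S4.1]{DIZ}; hence, a curve is of type~$\Ib$ if and only if its monodromy is.

Let $m$ be of type~$\Ib$. Each real point of~$S$ has the type of its tile, which is 2 or~3. The ends of an oval have the same type, those of a zigzag have type~3, and those of a plain arc have types 2 and~3. The ends of a jump have the same type; the jump is \emph{positive} if this type is~3 and \emph{negative} if it is~2.

The image under~$\rho$ of a circle of $\partial D^\circ$ lies in~$\Lambda^+$ and preserves a mirror. Hence, it is either trivial or the half-turn about the midpoint of a Farey edge of type~3. In the latter case this edge is the mirror of the circle, and we call the circle \emph{odd}. The cusp at an inner point of~$S$ is $\Lambda$-equivalent to~$\infty$, since the other cusp of $\Lambda^+$ has width two.

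Define an equivariant map $f\colon\tilde D\to T$ as follows. Near a real point of~$S$, its value is the ideal triangle containing the tile of this point. It is constant on zigzags, plain arcs, and circles that are not odd, and it runs over one edge along an oval, a jump, or one turn of an odd circle. Near an inner point of~$S$, it winds about the cusp, crossing one Farey edge of type~2 per turn. Since $T$ is contractible, $f$ extends to an equivariant map transversal to the midpoints of the edges. The preimage of the midpoints descends to a one-dimensional submanifold $L\subset D^\circ$. It has one end at each oval, jump, odd circle, and inner point of~$S$, and its components are of type 2 or~3.

\begin{lemma}\label{l.jumps}
Let $m$ be of type~$\Ib$, with $o$ ovals of type~$2$, $p$ positive and $q$ negative jumps, and $n$ pairs of imaginary points in~$S$. Then $p+n=o+q$ and $|S|=6o$. Hence, with $d=|S|/6$, there are $d-n+2q$ jumps, and $m$ is lean if and only if $q=0$.
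\end{lemma}

\begin{proof}
Direct each lifted component of~$L$ of type~2 so that its left side is mapped to the left of the corresponding Farey edge. These directions descend to~$D$, since $\det\rho$ is the orientation character. Traverse the boundary of~$\tilde D$, with small neighborhoods of the punctures removed. It crosses the Farey edge from left to right at positive jumps and punctures, and from right to left at negative jumps and ovals of type~2. Thus, the arcs of type~2 begin at the former and end at the latter, and $p+n=o+q$.

Each real point of~$S$ is an end of exactly one jump or plain arc. There are $2o$ such points of type~2, hence $2o+2p-2q$ of type~3. Therefore, $|S|=4o+2(p-q+n)=6o$.
\end{proof}

\section{Normal dessins}\label{S.normal}

From now on, all dessins are of type~$\Ib$. We normalize their real parts and then show how flips remove the intersections of a dessin with a given arc.

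\subsection{The normal form}

\begin{definition}\label{d.normal}
A dessin is \emph{normal} if the following conditions hold.
\begin{enumerate}
\item Each oval or plain arc contains a single vertex, which is monochrome. Each zigzag contains a single vertex, which is a $\circ$-vertex. Each jump is positive and contains three vertices $\bullet,\circ,\bullet$.
\item Each circle of $\partial D^\circ$ has two vertices. Either both are monochrome, and then the circle is called a \emph{lump}, or the circle is odd and has one monochrome vertex and one $\circ$-vertex.
\item The regions of type~1 are triangles disjoint from~$\partial D$.
\end{enumerate}
A dessin is \emph{reduced} if it has no lumps, all its regions are disks, and no inner edge has the same region on both sides.
\end{definition}

\begin{lemma}\label{l.reduced}
Every dessin of an incompressible curve is reduced.
\end{lemma}

\begin{proof}
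A circle parallel to a lump is noncontractible and has trivial monodromy. The same holds for a simple closed curve that is essential in a region: if it bounded a disk in~$D^\circ$, this disk would contain a boundary cycle of the region, hence a $\times$-vertex. If an edge has the same region on both sides, there is a simple closed curve crossing $\Gamma$ once. Its monodromy is a reflection, so it is one-sided. The boundary of its regular neighborhood has trivial monodromy and is noncontractible, as $\pi_1(D^\circ)$ is free.
\end{proof}

\begin{lemma}\label{l.flip}
Let $\Gamma$ be reduced and satisfy \ref{d.normal}(1) and~(2). Let $\delta$ be an arc in a region with ends on inner edges of one color. If these edges coincide, $\delta$ cuts off a bigon. Otherwise, the flip along~$\delta$ is allowed.
\end{lemma}

\begin{proof}
The first statement is clear. Both real neighbors of each monochrome vertex are essential. Hence, the flip creates no monochrome cycles, and a triangle has at most one inner side of each color. The flip cuts the region of~$\delta$ into two disks. The only other new region has two inner sides of the same color, so it is not a triangle.
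\end{proof}

\begin{lemma}\label{l.normal}
Assume that a curve of type~$\Ib$ is either maximally inflected, or lean and incompressible. Then its dessin is equivalent to a normal one. In particular, maximally inflected curves of type~$\Ib$ are lean.
\end{lemma}

\begin{proof}
Choose an equivalent dessin with the fewest real vertices. It admits no $\circ$-in or $\bullet$-in. All its bridges lie in lumps, since in any other chain of bridges the one with the shortest image under~$j$ can be destroyed (this is the bridge free form of~\cite{DIK}, see also \cite[Appendix~A]{DIZ}). Hence, the real neighbors of a monochrome vertex not in a lump are either two $\times$-vertices or one and the same $\circ$-vertex. Along a component of $\partial\tilde D$, the period map moves in a mirror and turns back exactly at the monochrome vertices. Over a circle it is periodic and so must turn back. This gives (1) and~(2), apart from the positivity of the jumps.

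If the curve is maximally inflected, there are no regions of type~1, because every region has a $\times$-corner and the real ones are of type 2 or~3. The bold edges of a negative jump would border such regions; hence, the dessin is normal.

If the curve is lean and incompressible, it has no negative jumps and no lumps, and the regions of type~1 do not meet~$\partial D$. Such a region is a disk. Unless it is a triangle, it has two distinct bold edges, and their flip cuts it in two. We repeat this until (3) holds.
\end{proof}

In a normal dessin, each inner $\times$-vertex is surrounded by two triangles of type~1. Their union is a bigon with bold sides, called a \emph{bud}. Outside the bud, its $\circ$-vertex has one dotted edge, and its $\bullet$-vertex has three edges: solid, bold, solid. Every inner $\bullet$-vertex belongs to a bud. We treat buds as holes in~$D$ and never flip their edges.

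We write $\Gamma\approx\Gamma'$ if two normal dessins are related by flips and homeomorphisms. A normal dessin is \emph{tight} if all dessins $\Gamma'\approx\Gamma$ are reduced. By Lemma~\ref{l.reduced}, incompressible normal dessins are tight.

\subsection{Lines and pieces}
In a normal dessin without lumps, the inner dotted edges form disjoint arcs, called \emph{lines}. A line of type~2 is an edge from a jump or a bud to an oval. A line of type~3 is either a \emph{full line}, made of two edges from an inner $\circ$-vertex to two ovals, or a \emph{half-line}, which is an edge from an odd circle to an oval. The components of $D$ cut along the lines, with the buds removed, are called \emph{pieces}. A lifted piece lies over one ideal triangle.

\begin{lemma}\label{l.fill}
Assume that we are given in~$D$ a boundary as in \ref{d.normal}(1),~(2) without lumps, with types as in Subsection~\ref{s.Ib}, some buds, and disjoint lines of the above kinds. Assume that each oval, jump, odd circle, and bud has exactly one end of a line of the appropriate type, and that all pieces are disks. Then these data extend to a normal dessin. Any two tight extensions are related by flips and isotopies.
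\end{lemma}

\begin{proof}
Along the boundary of a piece, sides of types 2 and~3 alternate. A side of type~3 is a zigzag, a side of a full line, or both sides of a half-line together with its odd circle. It carries one incoming bold germ. A side of type~2 runs either from a jump to an oval, or from an oval around a bud and back. It has one $\bullet$-vertex, with one outgoing bold germ and one incoming solid germ for each end of the side at an oval. Next to such an end there is a plain arc, which carries an outgoing solid germ. Join these two solid germs parallel to the line. Then join each outgoing bold germ to the next incoming one. All regions are disks, at each corner one edge enters and one leaves, and there are no monochrome cycles. Hence, we obtain a normal dessin.

For the uniqueness, we argue as in \cite[\S6.2]{DIZ}. In each piece, the solid and bold edges of two extensions $\Gamma_1,\Gamma_2$ are systems of disjoint chords with the same set of ends. Choose a chord~$e$ of~$\Gamma_2$ which is not common and has only common chords on one of its sides. Its two germs belong to distinct edges of~$\Gamma_1$ bordering one region. The flip of these edges makes $e$ common and keeps the other common chords. We conclude by induction.
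\end{proof}

\subsection{Straightening}
In this subsection, $\Gamma$ is tight. All curves and arcs are simple and transversal to~$\Gamma$. Isotopies are fixed on the components of $\partial D$ meeting~$S$, but may rotate the odd circles and buds.

\begin{lemma}\label{l.piece}
Let $\delta$ be a closed curve or a proper arc in a piece, whose lift begins and ends over the same tile. Then flips and isotopies of solid and bold edges put $\delta$ in one region. Furthermore, every piece is a disk.
\end{lemma}

\begin{proof}
The lift of~$\delta$ gives a closed walk in the chain $2,3,3,2$. If this walk is not constant, it backtracks, so that a subarc of~$\delta$ lies in a region and joins edges of one color. By Lemma~\ref{l.flip}, a flip or an isotopy across a bigon reduces the number of crossings.

A curve parallel to a boundary component of a piece is two-sided, and its monodromy preserves an ideal triangle. Hence, this monodromy is trivial and the curve can be put in a region. Since the regions are disks, so is the piece.
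\end{proof}

\begin{lemma}\label{l.surgery}
Let $\delta$ be an arc in a piece with ends on lines, not both on half-lines. Assume that the ends of its lift lie over the same Farey edge. Then either $\delta$ cuts off a bigon with a line, or the surgery of the lines along~$\delta$ is realized by flips and isotopies.
\end{lemma}

\begin{proof}
If the ends lie over different halves of the Farey edge, this edge is of type~3, and one end is on a full line. Slide the $\circ$-vertex of this line past exactly one end of~$\delta$. Now both ends lie over the same half, so $\delta$ begins and ends over the same tile. It remains to apply Lemmas~\ref{l.piece} and~\ref{l.flip}.
\end{proof}

\begin{lemma}\label{l.lines}
Let $\gamma\subset D$ be a disjoint union of closed curves and proper arcs, missing the buds and odd circles. Assume that the lift of each component begins and ends over the same ideal triangle, and that either $\Gamma$ is incompressible or $\gamma$ misses the half-lines. Then flips and isotopies make the lines disjoint from~$\gamma$. The lines change only by isotopies and by surgeries as in Lemma~\ref{l.surgery}.
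\end{lemma}

\begin{proof}
If a component of~$\gamma$ meets the lines, its closed walk in~$T$ backtracks. This gives a subarc~$\delta$ in a piece with both ends over the same Farey edge. If they are not both on half-lines, Lemma~\ref{l.surgery} reduces the number of crossings and keeps the lines disjoint from~$\gamma$ intact. This settles the case where $\gamma$ misses the half-lines.

Let $\Gamma$ be incompressible. Suppose that $\delta$ joins two distinct half-lines. Together they give an arc connecting two odd circles. Along this arc, the monodromies of both circles are the half-turn about the same point. Hence, the curve surrounding the two circles and the arc has trivial monodromy. It separates them from~$S$, so it is noncontractible, a contradiction.

Finally, let both ends be on one half-line~$\ell$. The piece is a disk, and the two sides of~$\ell$ together with its odd circle form one segment of the boundary of the piece. Hence, $\delta$ either cuts off a bigon or runs once about the odd circle. In the latter case, the surgery along~$\delta$ replaces $\ell$ with an arc which differs from~$\ell$ only in a collar of that circle. The new arc is obtained from~$\ell$ by rotating the circle. In both cases an isotopy reduces the number of crossings.
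\end{proof}

\section{Incompressible curves}\label{S.incomp}

In this section, we prove Theorem~\ref{th.main}. The uniqueness is stated in a slightly more general form, which is needed for Theorem~\ref{th.count}.

\subsection{Uniqueness}

\begin{proposition}\label{p.unique}
Let $\Gamma_1,\Gamma_2\subset D$ be tight dessins with the same set~$S$ and the same monodromy. Assume that either the monodromy is incompressible, or the dessins coincide near their odd circles and half-lines. Then they are related by flips and isotopies.
\end{proposition}

\begin{proof}
The kinds of the arcs of $\partial D^\circ$ are determined by the monodromy. Hence, we can assume that the dessins have the same buds and coincide near the components of $\partial D$ meeting~$S$. Let $U$ be a regular neighborhood of the union of the lines, buds, and odd circles of~$\Gamma_2$, and let $\gamma$ be its frontier. Each component of~$\gamma$ is an arc in a piece of~$\Gamma_2$, so its ends lie over the same ideal triangle. The triangle at an end is that of the adjacent point of~$S$ and depends on the monodromy only. Therefore, Lemma~\ref{l.lines} applies to $\Gamma_1$ and~$\gamma$, and we can assume that the lines of~$\Gamma_1$ lie in~$U$.

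Each component of~$U$, with the bud removed, is a disk or an annulus containing exactly two ends of lines; in an annulus, they are on different boundary circles. Thus, it contains one line of each dessin, and these two lines are isotopic. Once the lines coincide, Lemma~\ref{l.fill} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}
The first statement follows from Lemmas~\ref{l.reduced} and~\ref{l.normal} and Propositions~\ref{p.unique} and~\ref{p.DIK}.

Let $m$ be a lean incompressible abstract monodromy of type~$\Ib$, and let $f$ and~$L$ be as in Subsection~\ref{s.Ib}. The monodromy of a two-sided simple closed curve disjoint from~$L$ lies in $\Lambda^+$ and fixes a vertex of~$T$. Hence, it is trivial and the curve bounds a disk in~$D^\circ$. Applying this to boundaries of regular neighborhoods, we see that $L$ has no one-sided circles and no arcs joining two odd circles, and that each circle of~$L$ bounds a disk. Remove the circles by redefining $f$ in slightly larger disks. Then all components of $D^\circ\smallsetminus L$ are simply connected.

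Decorate $\partial D$ as in Definition~\ref{d.normal} and place a bud at each inner point of~$S$. Since $q=0$, the proof of Lemma~\ref{l.jumps} shows that each arc of type~2 runs from a positive jump or a bud to an oval. By Lemma~\ref{l.fill}, $L$ is the system of lines of a normal dessin~$\Gamma$.

It remains to compare the monodromy of~$\Gamma$ with~$m$. Normalize the period map of~$\Gamma$ by an element of~$\Lambda^+$ so that it agrees with~$f$ on one lifted piece. For both maps, the label of the Farey edge under a side of a piece is given by the type and direction of the line. Hence, they agree on all lifted pieces. An element of~$\Lambda$ is determined by its determinant and the image of one ideal triangle, so the two homomorphisms~$\rho$ coincide. This also identifies the mirrors of the odd circles. The tile of a real point of~$S$ is determined by its ideal triangle, its type, and the orientation, so the mirrors of the arcs coincide as well. \qed

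\subsection{Proof of Corollary~\ref{c.rational}}
If $D$ is a disk, a noncontractible simple closed curve in~$D^\circ$ is a product of $k\ge1$ loops about punctures, all of the same sign. Its image under the projection $\Lambda^+=\Z*\Z_2\to\Z$ is $\pm k\ne0$. Hence, every monodromy of type~$\Ib$ is incompressible. \qed

\section{Arbitrary maximally inflected curves}\label{S.comp}

In this section, all curves are maximally inflected, so that there are no buds. We reduce their dessins to tight ones and prove Theorems~\ref{th.count} and~\ref{th.genus}.

\subsection{Necks}
We temporarily allow $D$ to be disconnected and denote its first Betti number by~$b$; for $D$ connected, $b=g$. There are three ways to add a \emph{neck} to a normal dessin:
\begin{itemize}
\item[--] choose two distinct $\times$-vertices of the same type and connect their regions (which may coincide) by a \emph{tube} compatible with the orientations of the regions;
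\item[--] make a hole in an inner solid or dotted edge, creating a \emph{lump};
\item[--] replace a small disk crossed by an inner bold or dotted edge with a M\"obius band, which the edge crosses without separating it (a \emph{crosscap}).
\end{itemize}
The result is a normal dessin. Each inner edge has a real end, and we place a lump or crosscap near such an end. The \emph{site} of a neck is this end or, for a tube, the pair of $\times$-vertices. Flips can be made away from the site, so they commute with adding the neck.

\begin{lemma}\label{l.neck}
If a normal dessin~$\Gamma$ is not tight, then $\Gamma\approx\Gamma'$, where $\Gamma'$ is obtained by adding a neck to a normal dessin with smaller~$b$.
\end{lemma}

\begin{proof}
Choose $\Gamma'$ not reduced. If it has a lump, remove it. If a region has positive genus, it is not a triangle and has two $\times$-vertices; compress a handle. If a region is planar and not a disk, compress a circle parallel to one of its boundary cycles. Otherwise, a disk region lies on both sides of an edge, which is bold or dotted in view of the types. A closed curve crossing $\Gamma'$ once at this edge is the core of a crosscap, whose removal cuts the region into two disks.

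In each case, the result is a dessin, and all components of the new surface have boundary. Hence, $b$ equals the number of components minus the Euler characteristic, and it decreases.
\end{proof}

\subsection{Dessins defined by graphs}\label{s.graphs}
Let $Y$ be a connected ribbon graph with directed and undirected edges. Label the undirected, outgoing, and incoming half-edges by $u$, $+$, and~$-$, respectively. Assume that no~$u$ is cyclically followed by~$u$ at any vertex. Let $D$ be the oriented surface of~$Y$. Draw a full line across each undirected edge and a line of type~2 across each directed edge, with the origin of the edge on its left. Put a jump at the beginning of each line of type~2 and ovals at all other ends. Insert a zigzag between any two consecutive ends of lines of type~2, and plain arcs where needed.

Lemma~\ref{l.fill} gives a dessin $\Gamma(Y)$ of a maximally inflected curve of type~$\I$. Its pieces are the vertices of~$Y$, and the induced map $\tilde Y\to T$ preserves the labels.

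The next lemma distinguishes the examples below.

\begin{lemma}\label{l.rigid}
Let $\Gamma$ be a normal dessin without dotted lumps. Assume that $\rho$ is trivial and that the $\times$-vertices of type~$2$ lie over pairwise distinct tiles. Then the topological type of $D$ together with its inner dotted edges of type~$2$ is the same for all equivalent dessins.
\end{lemma}

\begin{proof}
In any equivalent dessin, each region of type~2 has one $\times$-corner. Hence, it is a triangle and its dotted side is a directed path. A flip or a new bridge along an arc joining two points of this path would create a directed monochrome cycle. Thus, dotted edges of type~2 are never flipped, and no bridge appears on them. No $\circ$-in or $\circ$-out involves them either, since an inner $\circ$-vertex of such an edge would border a region of type~1.
\end{proof}

\subsection{Proof of Theorem~\ref{th.count}}
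The real part determines the boundary of a normal dessin up to the types, for which there are at most two choices on each of at most $g+1$ components. Hence, it suffices to bound the number of $\approx$-classes with a fixed boundary, the homeomorphisms being identical on it. Let $M(b)$ be the largest such number for possibly disconnected surfaces with Betti number at most $b\le g$, at most $g+1$ boundary components, and at most $6d$ $\times$-vertices. All constants below depend on~$g$ only.

There are $O(d^2)$ sites. By Lemma~\ref{l.neck}, at most $O(d^2)M(b-1)$ classes are not tight, where $M(-1)=0$.

The pieces of a tight dessin are disks. Hence, there is a union~$K$ of at most $b$ lines which cuts each component of~$D$ into one disk; it necessarily contains all half-lines. For each line in~$K$, record its ends and whether the band along it is twisted with respect to a fixed orientation of~$\partial D$. There are $O(d^{2b})$ records. If two tight dessins have the same record, their surfaces can be identified so that the dessins coincide near $\partial D\cup K$. The complement of this graph consists of open disks, so the two monodromies coincide. By Proposition~\ref{p.unique}, the dessins are in the same class. Thus,
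\[
M(b)\le O(d^2)M(b-1)+O(d^{2b}),
\]
and $M(g)=O(d^{2g})$.

For the lower bound, take a directed path $v_1,\dots,v_k$, $k\ge2$. Join each $v_i$ by an undirected edge to a new vertex, and attach to the latter two leaves, by one outgoing and one incoming edge. This tree~$Y$ has $3k-1$ directed edges and $k$ leaves with each of the labels $+$ and~$-$. Take $g+1$ copies of $\Gamma(Y)$. For $i=1,\dots,g$, connect a leaf~$+$ of the $i$-th copy to a leaf~$-$ of the next copy by a tube. Attach the tubes to regions of type~3 whose orientations agree with those of the disks. We get $k^{2g}$ curves of type~$\I$ over bases of genus~$g$, all with the same real part and with $d=(g+1)(3k-1)$.

The trees glued at the chosen leaves form a tree with distinct labels at each vertex, which therefore embeds in~$T$. Hence, Lemma~\ref{l.rigid} applies. A homeomorphism preserving the lines of type~2 takes the $g$ annuli containing the tubes to such annuli. It preserves or reverses the order of the copies and the order of the $v_i$ in each copy. Thus, there are at least $k^{2g}/2^{g+2}$ classes. \qed

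\subsection{Proof of Theorem~\ref{th.genus}}
The case $g=0$ is contained in Corollary~\ref{c.rational}.

\subsubsection*{The examples}
Let $Y$ be a directed path with vertices $P_0,\dots,P_k$. We can assume that the piece $P_i$ of $\Gamma(Y)$ lies over the ideal triangle $(i,i+1,\infty)$. Then the $i$-th line lies over $\operatorname{Re}\tau=i$, $1\le i\le k$, and Lemma~\ref{l.rigid} applies to the dessins below.

Let $g\ge2$. For $0<i<k$, the piece~$P_i$ has four $\times$-corners of type~3 and three regions of type~3, so one of them is not a triangle. Attach $\lfloor g/2\rfloor$ handles to it. If $g$ is odd, also add a lump to the inner solid edge of~$P_0$. The monodromy does not depend on~$i$, since $\rho$ is trivial and the mirrors are the same. By Lemma~\ref{l.rigid}, we get at least $(k-1)/2$ classes.

Let $g=1$ and $k=4$. The inner solid edge of~$P_1$ parallel to the first line and that of~$P_2$ parallel to the third line lie over the same median $|\tau-2|=1$. A lump on either edge gives the same monodromy. The two dessins are not equivalent, since the hole is in the middle piece in only one of them.

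\subsubsection*{The upper bound for $g=1$}
Now $D$ is an annulus or a M\"obius band. By Theorem~\ref{th.main}, we can assume the curve compressible. Then the boundary of~$D$ has trivial monodromy, so there are no odd circles. A normal dessin of the curve is not tight, as otherwise Lemmas~\ref{l.lines} and~\ref{l.piece} would put a noncontractible curve in a disk.

By Lemma~\ref{l.neck}, we can assume that the dessin is obtained by adding a neck to a dessin~$\Gamma_0$ with $b=0$. The neck is a crosscap or a lump on one disk, or a tube between two disks, according to the topology of $(D,S)$. The dessin $\Gamma_0$ is tight and, by Proposition~\ref{p.unique}, is determined up to~$\approx$ by the monodromy. It remains to compare different sites. We use three moves.

(a) Two corners at real vertices of one disk, lying over the same tile, can be put in one region by Lemmas~\ref{l.lines} and~\ref{l.piece}. Hence, an end of a tube can be moved to any $\times$-vertex of its disk over the same tile. Similarly, a lump or crosscap can be moved to any inner edge over the same side of a tile. Indeed, choose real ends $s,s'$ of the two edges, both initial or both terminal. After flips, the edges at $s$ and~$s'$ border one region. Slide the neck to the end opposite to~$s$, flip the two edges, slide the neck to~$s'$, and flip back.

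(b) A lump or crosscap can pass through an inner $\circ$-vertex to the opposite edge. For a lump, this is a $\circ$-out followed by a $\circ$-in. For a crosscap, it is the flip of the two other edges at this vertex along an arc through the crosscap.

(c) Let the regions at the ends of a tube border inner edges $e,e'$ of the same color. The flip of $e$ and $e'$ through the tube exchanges their ends and gives the same dessin as the flip through a tube on the other sides of these edges. Hence, the tube can pass across $e$ and~$e'$.

Consider a tube. The monodromy determines the subtrees $T_1,T_2\subset T$ under the two disks. Over each vertex of~$T_i$, the $i$-th disk has an inner bold edge; over each edge of~$T_i$, it has a line; and each region of type~2 has an inner solid edge. Since $T_1\cap T_2$ is connected, (a) and~(c) connect any two pairs of $\times$-vertices lying over common tiles of the two disks. So the class is unique.

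For a lump or crosscap, the monodromy determines the mirror~$\mu$ under its edge. If $\mu$ is a Farey edge of type~2, only one of its halves carries edges, and (a) suffices. Let $\mu$ be a Farey edge of type~3 or a median crossing such an edge. Only the two sides at its midpoint can carry edges. If both do, then $\Gamma_0$, being connected, has an inner $\circ$-vertex over the midpoint, and (a) and~(b) suffice. In the remaining case, the neck is a lump over one of the two solid sides of~$\mu$, and there are at most two classes. Over a solid lump, $C_\R$ is one-sheeted. \qed

\section{The equivalence problem}\label{S.pspace}

In this section, we prove Theorem~\ref{th.pspace} by making one critical point of the period map play the role of the agent in a motion planning problem.

\subsection{Gadgets}
Consider a \emph{gadget} with four ports $A^\pm,B^\pm$ and three states $0,+,-$. In state~$0$, an agent may pass in either direction between $A^\epsilon$ and~$B^\epsilon$, for either sign~$\epsilon$, and this changes the state to~$\epsilon$. In state~$\epsilon$, it may pass, in either direction, only between $A^\epsilon$ and~$B^\epsilon$, and this resets the state to~$0$.

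An instance of the motion planning problem is a finite set of gadgets with initial states, a partition of their ports into \emph{halls}, within which the agent moves freely, and two distinct halls, the start and the goal. Demaine, Hendrickson, and Lynch \cite[\S2]{DHL} proved that reachability of the goal is PSPACE-complete for every reversible deterministic gadget with interacting tunnels. These conditions mean that every passage can be undone, that its outcome is determined by the state and the port of entry, and that passing one tunnel can open or close another. Our gadget satisfies them.

\subsection{The graphs}
Given an instance, define a graph~$G$, labelled as in Subsection~\ref{s.graphs}. For each gadget, take an undirected edge $AB$, with half-edges $+$ and~$-$ at both ends representing the ports. For each hall, take a sufficiently long directed cycle. Join each port to its own vertex of the cycle of its hall by a directed edge followed by an undirected one. Add one more undirected edge, the \emph{flag}, with half-edges $+$ and~$-$ at both ends. Join both its half-edges~$+$ to the goal in the same way, and its half-edges~$-$ to two leaves. The graph~$G$ has no loops, and the labels at each vertex are distinct.

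Define a graph~$Y$ over~$G$. Over the vertex~$A$ of a gadget, it has three vertices $A_1$, $A_2$, $A_3$ with the labels
\[
(u,+),\qquad(u,+,-),\qquad(u,-),
\]
and similarly over~$B$. Join $A_i$ to $B_{\sigma(i)}$, where $\sigma=\mathrm{id}$, $(12)$, $(23)$ for the states $0$, $+$, $-$, respectively. Over the flag, omit $A_3$ and~$B_3$ and take $\sigma=\mathrm{id}$. Take one copy of each leaf and two copies of every other vertex of~$G$, and match the remaining half-edges over each edge arbitrarily. All these vertices have the cyclic order induced from $(u,+,-)$; we call them \emph{standard}. Finally, merge the two vertices $(+X)$ over one vertex of the start into a vertex $(+X{+}X)$, the \emph{agent}.

A \emph{surgery} of~$Y$ is the surgery of two lines dual to half-edges with the same label~$x$ at one vertex. It is possible only at the agent $(xXxX')$. It splits the agent into $(xX)$ and $(xX')$ and merges the two distinct standard vertices at the other ends into a new agent. Since all cyclic orders are induced from the same one, the vertices left behind have the same sets of labels as those originally merged. Thus, surgeries move the agent along the edges of~$G$, and all pieces remain disks.

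Surgeries do not change~$\partial D$, and the graph is determined by the way the lines pair their ends. Over an edge of~$G$, this is a bijection between the passages of $\partial D$ in the two directions. A surgery composes this bijection with a transposition.

\begin{lemma}\label{l.gadget}
The agent moves through a gadget according to the rules above.
\end{lemma}

\begin{proof}
Entering at~$A^+$, the agent merges $A_1$ and~$A_2$. It can only return or cross to~$B$, merging $B_{\sigma(1)}$ and $B_{\sigma(2)}$. If $\sigma=(23)$, these two vertices share only the label~$u$, and the agent must return, undoing its surgeries. Otherwise, it can also leave at~$B^+$, but not at~$B^-$.

Among the passages of $\partial D$ from $A$ to~$B$, exactly one comes from the half-edge~$+$, and it marks the line at~$A_1$. Similarly, one passage from $B$ to~$A$ marks the line at~$B_1$. These two passages are paired after the surgery if and only if they were not paired before, and the third line is unchanged. Hence, $\sigma$ is multiplied by $(12)$. The other ports are symmetric.
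\end{proof}

\subsection{Proof of Theorem~\ref{th.pspace}}
By the Riemann--Hurwitz formula, every dessin in a given class has $O(d+g)$ vertices. Up to homeomorphism, it is described by its graph and the boundary cycles and genera of its regions. One can guess a sequence of moves in polynomial space, so the problem is in PSPACE by Proposition~\ref{p.DIK} and Savitch's theorem.

For the hardness, we let the agent leave a mark at the goal and retrace its steps, a device used in~\cite{Ani}. Fix a simple cycle $\ell\subset G$ passing through the flag and along the cycle of the goal. Let $Y'$ be obtained from~$Y$ by transposing the pairing over each edge of~$\ell$. It has the same form as~$Y$, but with $\sigma=(12)$ over the flag. The two leaves are at distance three in~$Y$ and are not at distance three in~$Y'$. Let $Y_0$ and~$Y_0'$ be the connected components containing the agent.

The dessins $\Gamma(Y_0)$ and $\Gamma(Y'_0)$ are incompressible. Indeed, a simple closed curve with trivial monodromy gives a closed walk in~$T$. Removing its backtracks by isotopies and surgeries of the graph, which do not change~$\rho$, we put the curve in a piece, and all pieces remain disks. By Lemmas~\ref{l.surgery} and~\ref{l.fill}, surgeries of these graphs preserve the equivalence class of the dessin.

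Assume that the goal is reachable. Let the agent go to~$\ell$, run once along it, and return by the same route. All gadgets are restored, and so are the pairings over all edges outside~$\ell$. The result is~$Y'$, and hence $\Gamma(Y_0)$ and $\Gamma(Y_0')$ are equivalent. In this case, $Y_0$ contains both leaves, since surgeries preserve the components of~$D$.

If $Y_0$ does not contain both leaves, the goal is therefore unreachable, and the reduction outputs a fixed pair of nonequivalent incompressible dessins. Otherwise, it outputs $\Gamma(Y_0)$ and $\Gamma(Y_0')$, which are constructed in polynomial time. Suppose that they are equivalent. Their monodromies are isomorphic, and the proof of Proposition~\ref{p.unique}, together with the last statement of Lemma~\ref{l.lines}, shows that surgeries take $Y_0$ to a graph isomorphic to~$Y'_0$. The two leaves remain at distance three until the agent reaches the flag. By Lemma~\ref{l.gadget}, the goal is reachable. \qed

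\appendix
\section{Curves that are not lean}\label{app}

We show that Corollary~\ref{c.rational} does not extend to all curves of type~$\I$.

\subsection{The example}

\begin{proposition}
There are two nonequivalent curves of type~$\I$ over the rational base, with $d=9$, that have isomorphic monodromies.
\end{proposition}

\begin{proof}
Write $O$, $Z$, $J$, $N$ for an oval of type~2, a zigzag, a positive jump, and a negative jump, omitting the plain arcs. Let six ovals of type~3 divide the boundary of a disk into consecutive segments $b_1,w_1,b_2,w_2,b_3,w_3$, where
\[
b_1=JZJZOZONOZJ,\qquad w_2=JZONOZJ,\qquad w_1=b_2=b_3=w_3=O.
\]
Near each segment, draw the following disjoint dotted edges. In $b_1$ and~$w_2$, join each $J$ to an~$O$ on the same side of~$N$, and join the $\circ$-vertex of~$N$ to an inner $\times$-vertex. Join each of the other four ovals~$O$ to an inner $\times$-vertex through an inner $\circ$-vertex. Then add three full lines dividing the segments into the groups
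\[
\{b_1,b_2\},\{w_2,w_3\},\{w_1\},\{b_3\}\quad\text{or}\quad
\{b_1,b_3\},\{w_1,w_2\},\{b_2\},\{w_3\}.
\]
Fill the pieces not meeting a negative jump as in Lemma~\ref{l.fill}, completing their inner $\times$-vertices to buds. Each of the two other pieces has sixteen germs, in the cyclic order
\[
\bar\beta,\ \ \beta\bar\sigma,\ \ \beta\bar\sigma,\ \ \sigma,\ \ \bar\sigma\beta,\ \ \bar\sigma\beta,\ \ \bar\beta,\ \ \sigma,\ \ \bar\beta\sigma\bar\beta,\ \ \sigma.
\]
Here $\beta$ and $\sigma$ are outgoing bold and solid germs, a bar marks the incoming ones, and germs 1 and~11 are on the full lines. Join them by the disjoint chords $(1,2)$, $(3,16)$, $(4,15)$, $(5,6)$, $(7,14)$, $(8,13)$, $(9,12)$, $(10,11)$. We obtain two dessins $\Gamma$ and $\Gamma'$ of type~$\I$.

A path across the middle of the disk from one segment to another meets the full lines of $\Gamma$ and of~$\Gamma'$ in numbers of the same parity. Hence, the walks in~$T$ agree up to backtracking, and the monodromies coincide.

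Cut any dessin equivalent to~$\Gamma$ along its inner dotted edges of type~3, and color the resulting \emph{zones} in a checkerboard pattern. Each zigzag has an even number of ends of such edges, and each oval of type~3 an odd number. Thus, outside their zigzags, the $b_i$ lie in black zones and the $w_i$ in white ones. Call two segments \emph{linked} if they meet one zone outside their zigzags.

In each zone, the number of $\bullet$-corners of type~2 equals that of $\times$-corners of type~2, which is twice the number of ovals~$O$. Each jump contributes at least two such $\bullet$-corners. Hence, a zone has at least as many ovals~$O$ as jumps. Both $b_1$ and $w_2$ have more jumps than ovals, so $b_1$ is linked to $b_2$ or~$b_3$, and $w_2$ to $w_1$ or~$w_3$. By planarity, the link $b_1b_2$ excludes $w_2w_1$, and $b_1b_3$ excludes $w_2w_3$. Therefore, $b_1$ is linked to exactly one of $b_2$ and~$b_3$.

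A move either keeps the black zones, cuts one of them along an arc, or attaches one band to them. It cannot destroy one link and create another at the same time. Thus, the segment linked to~$b_1$ is an invariant of the moves; it is $b_2$ for~$\Gamma$ and $b_3$ for~$\Gamma'$. Finally, a homeomorphism of dessins preserves the types, since the inner $\times$-vertices are of type~1. It preserves each of the six segments, since the word $b_1$ occurs once and is not a palindrome. Hence, $\Gamma$ and $\Gamma'$ are not equivalent.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ani} J.~Ani, E.~Demaine, Y.~Diomidov, D.~Hendrickson, J.~Lynch, \emph{Traversability, reconfiguration, and reachability in the gadget framework}, Algorithmica \textbf{85} (2023).

\bibitem{Cu} M.~Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

\bibitem{DIK} A.~Degtyarev, I.~Itenberg, V.~Kharlamov, \emph{On deformation types of real elliptic surfaces}, Amer. J. Math. \textbf{130} (2008), 1561--1627; arXiv:math/0610063.

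\bibitem{DIZ} A.~Degtyarev, I.~Itenberg, V.~Zvonilov, \emph{Real trigonal curves and real elliptic surfaces of type~I}, J. Reine Angew. Math. \textbf{686} (2014), 221--246; arXiv:1102.3414.

\bibitem{DHL} E.~Demaine, D.~Hendrickson, J.~Lynch, \emph{Toward a general complexity theory of motion planning: characterizing which gadgets make games hard}, ITCS 2020, LIPIcs \textbf{151}, Article~62; arXiv:1812.03592.

\bibitem{MP} M.~Magee, D.~Puder, \emph{Matrix group integrals, surfaces, and mapping class groups I: $U(n)$}, Invent. Math. \textbf{218} (2019), 341--411; arXiv:1802.04862.

\bibitem{Or} S.~Orevkov, \emph{Riemann existence theorem and construction of real algebraic curves}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{12} (2003), 517--531.

\bibitem{Zv} V.~Zvonilov, \emph{Maximally inflected real trigonal curves on Hirzebruch surfaces}, arXiv:2002.11548.

\end{thebibliography}

\end{document}
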